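# Anomalous Couplings from Four-Boson Production at a Lepton Collider: Beyond the Limit of W Pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well a lepton collider can bound the anomalous couplings $L_{9L}$, $L_{9R}$ and $\hat\alpha$. We first derive a closed-form limit on the sensitivity of $e^+e^-\to W^+W^-$, valid for all observables and beam polarizations. For the parity violating coupling $\hat\alpha$, equivalently $g_5^Z$, this limit saturates at high energy. We then show that counting $W^+W^-Zh$ events passes it. The anomalous rate grows as $s^3$, no choice of Higgs couplings cancels it, and at leading power it does not interfere with the Standard Model. The resulting energy scaling is the best possible when the Higgs couplings are unknown. For 10 ab$^{-1}$ at 10 TeV and a 15% efficiency we project $|g_5^Z|<1.1\times10^{-5}$, or $3.2\times10^{-5}$ with arbitrary Higgs couplings. An ideal $W$-pair experiment at the same machine stops at $1.5\times10^{-4}$. We also find a smaller, conditional gain for $L_{9L}$ and $L_{9R}$.

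## 1 Introduction

The discovery of the Higgs boson left open whether new strong interactions take part in electroweak symmetry breaking. Such interactions would modify the self-couplings of the gauge bosons, and $W$-pair production at a lepton collider is the standard way to look for this.

Likhoded, Han and Valencia [1] studied this process at 500 GeV with polarized beams and 50 fb$^{-1}$. They projected the 95% C.L. bounds

$$|L_{9L}|\le1.4,\qquad |L_{9R}|\le0.7,\qquad |\hat\alpha|\le3.3 .\tag{1}$$

The last corresponds to $|g_5^Z|\le0.027$. Analyses that use the $W$ decay angles and more luminosity do better. Optimal observables give errors of order $10^{-3}$ on $g_5^Z$ and have been applied up to 3 TeV [2,3]. Full detector simulations reach several times $10^{-4}$ on the parity conserving couplings [4].

Our study differs from these in two ways. We determine the most that any measurement of $W$ pairs could achieve, which gives a single benchmark for all such analyses. We then pass this benchmark with a different final state, $W^+W^-Zh$.

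Several ingredients are known. The benchmark applies the quantum Cramér–Rao argument [5], which has recently been used for $Zh$ production [6]. The growth with energy of the four-gauge-boson vertex associated with $\hat\alpha$ was exploited at photon colliders in Ref. [7]. The growth of multi-boson amplitudes with non-standard Higgs couplings was analyzed in Ref. [8], and multi-boson final states at lepton colliders have been used for the muon Yukawa coupling and for Higgs couplings to gauge bosons [9]. We know of no earlier use of $W^+W^-Zh$ to bound $g_5^Z$, and no earlier derivation of the results of Section 4.3.

All our calculations are analytic and at tree level. The improvement requires multi-TeV energies, and we claim none over optimal observables at 500 GeV.

Section 2 defines the couplings and Section 3 derives the $W$-pair limit. Section 4 treats the multi-boson processes. Numerical bounds are in Section 5, and our conclusions follow.

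## 2 Anomalous Couplings in the Presence of a Higgs Boson

We take the Standard Model (SM) as the lowest order Lagrangian and write its scalar doublet as

$$\Phi=r\,\Sigma=\phi^0+i\phi^a\tau^a,\qquad \phi^0=v+h,\qquad \Sigma\in SU(2).$$

To it we add the operators of Ref. [1],

$$
\begin{aligned}
\mathcal L^{(4)}=\frac{v^2}{\Lambda^2}\Big\{&-igL_{9L}\,{\rm Tr}\big(W^{\mu\nu}D_\mu\Sigma D_\nu\Sigma^\dagger\big)-ig'L_{9R}\,{\rm Tr}\big(B^{\mu\nu}D_\mu\Sigma^\dagger D_\nu\Sigma\big)\\
&+g\hat\alpha\,F(r)\,\epsilon^{\alpha\beta\mu\nu}\,{\rm Tr}\big(\tau_3\Sigma^\dagger D_\mu\Sigma\big){\rm Tr}\big(W_{\alpha\beta}D_\nu\Sigma\,\Sigma^\dagger\big)\Big\}.
\end{aligned}\tag{2}
$$

Here $W_{\mu\nu}=\frac12W^a_{\mu\nu}\tau^a$ and $B_{\mu\nu}=\frac12(\partial_\mu B_\nu-\partial_\nu B_\mu)\tau_3$. As in Ref. [1], we omit $L_{10}$, which is fixed by $Z$-pole data.

The last term is the only bosonic operator at this order that conserves $CP$ and violates parity [7,10]. Its Higgs couplings are contained in the arbitrary function

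$$F(r)=1+f\,\frac{r-v}{v}+\cdots .$$

The operator of Ref. [1] has $f=0$. Its dimension-eight version in terms of $\Phi$ has $f=4$.

The three-gauge-boson couplings do not depend on $F$. With $s_\theta$ and $c_\theta$ the sine and cosine of the weak angle, they are [1]

$$
\begin{gathered}
\Delta g_1^Z=\frac{2M_Z^2}{\Lambda^2}L_{9L},\qquad
\Delta\kappa_Z=\frac{2M_W^2}{\Lambda^2}\Big(L_{9L}-\frac{s_\theta^2}{c_\theta^2}L_{9R}\Big),\\
\Delta\kappa_\gamma=\frac{2M_W^2}{\Lambda^2}(L_{9L}+L_{9R}),\qquad
g_5^Z=\frac{4M_Z^2}{\Lambda^2}\hat\alpha .
\end{gathered}\tag{3}
$$

We keep the inputs of Ref. [1], including the normalization scale $\Lambda=2$ TeV. They give $s_\theta^2=0.2315$, $g^2=0.4215$, $g'^2=0.1270$, $v=246.3$ GeV, $M_W=79.94$ GeV and $g_5^Z=8.32\times10^{-3}\,\hat\alpha$.

Leptons are massless, so everything applies to muon beams as well. A left-handed or right-handed electron annihilates with weight

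$$w_L=\tfrac14(1-z_1)(1-z_2),\qquad w_R=\tfrac14(1+z_1)(1+z_2),$$

where $z_1=1$ denotes right-handed electrons and $z_2=1$ left-handed positrons.

## 3 The limit of the process $e^+e^-\to W^+W^-$

Write the amplitude as $A+B$, where $A$ is the SM term and $B$ is linear in the anomalous couplings. Let $\sigma^{(2)}_{L,R}$ be the total cross-sections computed from $B$ alone, and define

$$N_B=\sum_{\rm runs}\mathcal L_{\rm int}\big(w_L\sigma^{(2)}_L+w_R\sigma^{(2)}_R\big).\tag{4}$$

We show that $N_B$ limits every analysis.

Represent the mixed state of the beams as a pure state with an auxiliary index, and absorb the luminosity into its normalization. The produced state is then $\Psi_A+\Psi_B$, with $\|\Psi_B\|^2=N_B$. Transverse polarization does not change this norm, since the two annihilating helicity states lead to orthogonal final states with $J_z=\pm1$.

Decay, detection and binning are described by positive operators $\Pi_i$ with $\sum_i\Pi_i\le1$. This includes ideal spin measurements, and unbinned methods as a limit. The expected count in bin $i$ is

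$$\nu_i=\|\Pi_i^{1/2}(\Psi_A+\Psi_B)\|^2+b_i,$$

where $b_i\ge0$ is any background independent of the couplings. Call its SM value $\nu_i^0$.

By the Schwarz inequality, the term linear in $B$ obeys $(\delta\nu_i)^2\le4\nu_i^0\|\Pi_i^{1/2}\Psi_B\|^2$. Therefore

$$\chi^2=\sum_i\frac{(\delta\nu_i)^2}{\nu_i^0}\le4N_B .\tag{5}$$

Systematic errors can only lower $\chi^2$. A two standard deviation bound in the linear approximation thus requires $N_B\ge1$. We call $N_B=1$ the **$W$-pair limit**. With a uniform efficiency $\eta$ it becomes $\eta N_B=1$.

A similar statement holds without the linear or Gaussian approximations. The triangle inequality gives $\sum_i(\sqrt{\nu_i}-\sqrt{\nu_i^0})^2\le N_B$. For independent Poisson counts, the distributions $p$ and $p_0$ of the full data set then satisfy

$$\sum\sqrt{p\,p_0}=\exp\Big[-\tfrac12\sum_i\big(\sqrt{\nu_i}-\sqrt{\nu_i^0}\big)^2\Big]\ge e^{-N_B/2}.$$

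Suppose a test rejects a set of couplings at most 5% of the time when it is true, and at least half of the time when the SM is true. Applying the Schwarz inequality separately to accepted and rejected outcomes bounds the left side by $\sqrt{0.025}+\sqrt{0.475}=0.847$. Hence

$$N_B\ge0.33 .\tag{6}$$

No 95% C.L. test has a median reach smaller than 0.57 times the $W$-pair limit. Neither argument depends on the final state being $W^+W^-$.

It remains to compute $\sigma^{(2)}$. Let $\gamma^2=s/4M_W^2$ and $\beta^2=1-\gamma^{-2}$. For $\lambda=L,R$ define

$$\rho_R=\frac{s}{s-M_Z^2},\qquad \rho_L=\Big(1-\frac1{2s_\theta^2}\Big)\rho_R,\qquad G_\lambda=-\rho_\lambda\Delta g_1^Z,\qquad K_\lambda=\Delta\kappa_\gamma-\rho_\lambda\Delta\kappa_Z .$$

The anomalous helicity amplitudes have $J=1$ and modulus $\sqrt2e^2\beta\,|a\,d^1(\theta)|$, with the following coefficients [11]:

- $a=G_\lambda$ for the two states $(\pm,\pm)$;
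- $a=G_\lambda+2\gamma^2K_\lambda$ for the state $(0,0)$;
- $a=\gamma(G_\lambda+K_\lambda\pm\beta\rho_\lambda g_5^Z)$, twice for each sign, for the four mixed states.

Since $\int|d^1|^2\,d\cos\theta=2/3$,

$$\sigma^{(2)}_\lambda=\frac{2\pi\alpha^2\beta^3}{3s}\Big[2G_\lambda^2+4\gamma^2(G_\lambda+K_\lambda)^2+(G_\lambda+2\gamma^2K_\lambda)^2+4\gamma^2\beta^2\rho_\lambda^2(g_5^Z)^2\Big].\tag{7}$$

At 500 GeV the coefficients of $L_{9L}^2$, $L_{9R}^2$ and $\hat\alpha^2$ in $(\sigma^{(2)}_L,\sigma^{(2)}_R)$ are $(4.35,\,0.14)$, $(0.29,\,1.24)$ and $(0.58,\,0.43)$ fb. Take one run of 50 fb$^{-1}$, $\eta=0.15$, and the most favorable polarization with $|z_{1,2}|\le0.8$. The one-parameter limits are then $0.19$, $0.36$ and $0.53$, to be compared with Eq. (1).

Optimal observables already come close to the limit. For $g_5^L=-4s_\theta^2\rho_Lg_5^Z$, Ref. [3] finds an error of $2.0\times10^{-3}$, using 500 fb$^{-1}$ at 500 GeV, transverse polarization and a branching fraction of 8/27. For those inputs Eq. (5) allows $1.0\times10^{-3}$.

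Raising the energy does not help with $\hat\alpha$. Its term in Eq. (7) is

$$\big(\sigma^{(2)}_L,\ \sigma^{(2)}_R\big)=(0.716,\ 0.532)\ \beta^5\rho_R^2\,\hat\alpha^2\ {\rm fb},\tag{8}$$

and $\beta^5\rho_R^2\le1$. At every energy and polarization, the $W$-pair limit on $|\hat\alpha|$ is therefore at least $0.0118\,(10\ {\rm ab}^{-1}/\mathcal L_{\rm int})^{1/2}$.

## 4 Bounds from multi-boson production

We now work at leading power in $M^2/s$, where $M$ is any boson mass. We use the equivalence theorem [12] to replace longitudinal gauge bosons by the $\phi^a$. The beams are unpolarized or longitudinally polarized.

### 4.1 Assumed experimental parameters

We consider two machines:

- **I:** $\sqrt s=3$ TeV and 4 ab$^{-1}$, with $z_1=-0.8$ and $z_2=0$;
- **II:** $\sqrt s=10$ TeV and 10 ab$^{-1}$, with unpolarized beams.

Following Ref. [1], we assume an overall efficiency $\eta=0.15$, including branching fractions, and a systematic error $\delta=2\%$. We apply the same efficiency to signal and background. The bosons are required to carry the full collision energy, and we neglect vector-boson fusion.

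The unpolarized tree-level SM cross-section at 3 TeV, without cuts, is [13]

$$\sigma_{\rm SM}(W^+W^-Zh)=0.0875\ {\rm fb}.\tag{9}$$

With polarized beams it is at most $4\max(w_L,w_R)$ times this value, and we use that upper bound.

Ref. [13] does not give four-boson rates at 10 TeV. **We assume that Eq. (9) is also an upper bound there.** This should be conservative. Wide-angle cross-sections fall as $1/s$, and each two- and three-boson rate in Ref. [13] drops by more than a factor of three between the two energies.

### 4.2 Observable used to bound new physics

We only count events. If the SM number $b$ is observed, an expected excess $S$ is excluded at two standard deviations when $S^2>4(b+S+\delta^2b^2)$. This means

$$S>S_{95}=2+2\sqrt{1+b+\delta^2b^2}.\tag{10}$$

For $b=0$ this asks for four events, which is stricter than the Poisson value of three.

### 4.3 Bounding $\hat\alpha$

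#### 4.3.1 Dependence on the Higgs couplings

Define $\partial_\mu\Sigma\,\Sigma^\dagger=i\tau^a\mathsf L^a_\mu$ and $\Sigma^\dagger\partial_\mu\Sigma=i\tau^a\mathsf R^a_\mu$. Multiplying out the Pauli matrices gives

$$
\begin{gathered}
r^2\mathsf L^3_\mu=U_\mu-V_\mu,\qquad r^2\mathsf R^3_\mu=U_\mu+V_\mu,\\
U_\mu=\phi^0\partial_\mu\phi^3-\phi^3\partial_\mu\phi^0,\qquad V_\mu=\phi^1\partial_\mu\phi^2-\phi^2\partial_\mu\phi^1 .
\end{gathered}\tag{11}
$$

The part of the $\hat\alpha$ operator with a single neutral gauge field is then

$$C\,\frac{v^4F(r)}{r^4}\,\epsilon^{\alpha\beta\mu\nu}\,\partial_\alpha W^3_\beta\,U_\mu V_\nu,\qquad C=\frac{8g\hat\alpha}{v^2\Lambda^2}.\tag{12}$$

Since $v^4F/r^4=1+(f-4)h/v+\cdots$, its term with four scalars is

$$C\,\epsilon^{\alpha\beta\mu\nu}\,\partial_\alpha W^3_\beta\,\big[(f-3)\,h\,\partial_\mu\phi^3-\phi^3\partial_\mu h\big]V_\nu .\tag{13}$$

Attach the $W^3$ to the lepton line. Only left-handed electrons couple to it, with strength $g/2$. Their current $J$ has $J^0=0$ and $|\vec J|^2=2s$ in the center of mass frame.

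Let $p_1,\dots,p_4$ be the momenta of $\phi^1,\phi^2,\phi^3,h$, and let $P$ be their sum. Write $[a,b,c,d]$ for the contraction of four vectors with the $\epsilon$ tensor. Up to a phase,

$$B=\frac{gC}{2s}\,\big[P,\,J,\,u\,p_3-p_4,\;p_2-p_1\big],\qquad u=f-3 .\tag{14}$$

The same expression holds for the charged pair $\phi^+\phi^-$. A vertex of the operator with $m$ scalar legs is proportional to $Cv^{4-m}$, and only this contact diagram has $m=4$. All other diagrams are therefore suppressed by powers of $M/\sqrt s$.

Eq. (14) can be checked in unitary gauge for $f=0$. The $W^3W^+W^-Z$ vertex gives a three-boson amplitude proportional to $[J,p_1,p_2,p_3]$. Radiating the Higgs boson from leg $i$ replaces $p_i$ by $-(p_i+p_4)/v$. The sum over the three legs reproduces Eq. (14) with $u=-3$.

Averaging over the orientation of the event gives

$$\langle|B|^2\rangle=\frac{g^2C^2}{6}\,\big\langle|(u\vec p_3-\vec p_4)\times(\vec p_2-\vec p_1)|^2\big\rangle=\frac{g^2C^2s^2}{2880}\,(3u^2+2u+3),$$

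where the phase-space average is evaluated in the Appendix. We multiply by $\Phi_4/2s$, with $\Phi_4$ the four-body phase-space volume, and set $x=s/(16\pi^2v^2)$. The result is

$$\boxed{\ \sigma^{(2)}_L(W^+W^-Zh)=\frac{g^4\hat\alpha^2\,s\,x^2}{360\pi\Lambda^4}\left[\frac19+\frac18\Big(f-\frac83\Big)^2\right]\ }\tag{15}$$

and $\sigma^{(2)}_R=0$ at this order.

The bracket equals 1 for the operator of Ref. [1] and $1/3$ for the dimension-eight operator. It is never smaller than $1/9$. The reason is that the term $\phi^3\partial_\mu h$ in Eq. (13) is fixed by $g_5^Z$ alone. Leaving all Higgs couplings free therefore weakens the bound on $\hat\alpha$ by at most a factor of three.

#### 4.3.2 Absence of interference

A term linear in $\hat\alpha$ could offset Eq. (15) for one sign of the coupling. We now show that there is no such term at leading power. We assume that the cuts remove the soft and collinear regions. We also assume that they are invariant under permutations of the four momenta and under the inversion $\vec p_i\to-\vec p_i$.

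Eq. (14) is odd under $p_1\leftrightarrow p_2$. It therefore interferes only with the odd part of the SM amplitude for $\phi^+\phi^-\phi^3h$, which is the amplitude for four different real scalars $\phi^1\phi^2\phi^3h$.

At leading power we drop SM vertices proportional to $v$. Each gauge boson that leaves the lepton line must then produce an even number of scalars. There are two cases.

*One gauge boson leaves the lepton line.* The amplitude is $J\cdot H$, where $H^\mu$ is built from the $p_i$ without an $\epsilon$ tensor. It is odd under the inversion, while Eq. (14) is even. The interference integrates to zero.

*Two gauge bosons leave the lepton line.* Each produces a pair of scalars. The pairs $h\phi^1$ and $\phi^2\phi^3$ couple only to $W^1$. The pairs $h\phi^2$ and $\phi^3\phi^1$ couple only to $W^2$. The pairs $h\phi^3$ and $\phi^1\phi^2$ couple only to $W^3$ and the hypercharge boson. In each pairing the two generators on the lepton line commute, so the two orderings along that line have equal coefficients.

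For a pairing $(ij)(kl)$, define

$$d=p_i-p_j,\qquad d'=p_k-p_l,\qquad q=p_i+p_j-p_k-p_l .$$

The SM amplitude for this pairing is odd in $d$, odd in $d'$, and even under exchange of the two pairs. Every $p_i$ is a linear combination of $P$, $q$, $d$ and $d'$, so Eq. (14) is a linear combination of

$$[P,J,q,d],\qquad [P,J,q,d'],\qquad [P,J,d,d'].$$

The first is even in $d'$. The second is even in $d$. The third is odd under exchange of the pairs. All three are thus orthogonal to the SM amplitude, and

$$\sigma=\sigma_{\rm SM}+w_L\,\sigma^{(2)}_L .\tag{16}$$

The first case also covers the contact amplitudes of parity conserving bosonic operators, including $L_{9L}$ and $L_{9R}$ with any Higgs couplings. Such operators can change the first term of Eq. (16), but they cannot make it negative.

Let $S=\eta\,\mathcal L_{\rm int}w_L\sigma_L^{(2)}$. We then exclude $S>S_{95}$ when $\hat\alpha$ acts alone, and $S>b+S_{95}$ when these other couplings are arbitrary.

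### 4.4 Bounding $L_{9L}$ and $L_{9R}$

The first two operators of Eq. (2) can also be probed at higher multiplicity, provided that they have no Higgs couplings of their own. We use

$$\partial_{[\mu}\Sigma\,\partial_{\nu]}\Sigma^\dagger=-i\tau^a\partial_{[\mu}\mathsf L^a_{\nu]},\qquad \partial_{[\mu}\Sigma^\dagger\partial_{\nu]}\Sigma=i\tau^a\partial_{[\mu}\mathsf R^a_{\nu]} .$$

Integrating by parts and attaching the gauge field to a lepton of isospin $T_3$ and hypercharge $Y$ gives the contact term

$$\frac{v^2}{\Lambda^2}\,J^\mu\big(g^2L_{9L}T_3\,\mathsf L^3_\mu-g'^2L_{9R}Y\,\mathsf R^3_\mu\big).$$

By Eq. (11), its part without $\phi^3$ is $\ell_\lambda\,v^2\,J\cdot V/(\Lambda^2r^2)$, where

$$\ell_L=\tfrac12\big(g^2L_{9L}+g'^2L_{9R}\big),\qquad \ell_R=g'^2L_{9R}.$$

Expanding $(1+h/v)^{-2}$, the amplitude for $W^+W^-$ and $k$ Higgs bosons is $\ell_\lambda(k+1)!\,J\cdot(p_1-p_2)/(v^k\Lambda^2)$ up to a phase. The averages in the Appendix and a factor $1/k!$ for identical particles give

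$$\sigma^{(2)}_\lambda(W^+W^-+kh)=\frac{\ell_\lambda^2\,s}{8\pi\Lambda^4}\,\frac{x^k}{k!\,(k+3)} .\tag{17}$$

For $k=0$ this agrees with the high-energy limit of Eq. (7). For $k=3$ at 10 TeV it is 95 times larger than for $k=0$.

Here the interference need not vanish, so we allow it to be as destructive as possible. The expected count is at least $(\sqrt S-\sqrt b)^2$, and we exclude

$$\sqrt S>\sqrt b+\sqrt{b+S_{95}} .\tag{18}$$

### 4.5 Dependence on the energy

A bound that holds for all Higgs couplings must hold in particular when $v\Sigma$ is replaced by $\Phi$ in Eq. (2), with $F=1$. This replacement leaves Eq. (3) unchanged. It turns the $L_9$ terms into polynomial operators of dimension $D=6$, and the $\hat\alpha$ term into one of dimension $D=8$.

Consider annihilation into any fixed number $n$ of particles, with all invariants of order $s$. In a renormalizable gauge, a tree diagram with one insertion of such an operator grows at most as $(\sqrt s)^{D-2-n}$. Phase space and flux supply a factor $s^{n-3}$, so $\sigma^{(2)}$ grows at most as $s^{D-5}$.

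By Eq. (6), no such process can give bounds that fall faster than

$$\delta L_{9L},\ \delta L_{9R}\propto(\mathcal L_{\rm int}\,s)^{-1/2},\qquad \delta\hat\alpha\propto(\mathcal L_{\rm int}\,s^3)^{-1/2}.\tag{19}$$

$W$ pairs attain the first scaling, but they miss the second by a factor $s^{3/2}$. The $W^+W^-Zh$ count attains the second. Indeed, at fixed luminosity and with wide-angle cuts, $b$ falls as $1/s$, so $S_{95}$ tends to a constant while Eq. (15) grows as $s^3$.

Eq. (19) also shows that the faster growth in Eq. (17) cannot be had without an assumption on the Higgs couplings.

## 5 Results

The inputs for the two machines are:

| | Machine I | Machine II |
|---|---|---|
| $N_B/\hat\alpha^2$ for $W$ pairs | 1390 | 3120 |
| $\sigma^{(2)}_L(W^+W^-Zh)/\hat\alpha^2$ at $f=0$ | 30.4 fb | $4.17\times10^4$ fb |
| $b$ | 95 | 131 |
| $S_{95}$ | 21.9 | 25.6 |

They give the following two standard deviation bounds on $|\hat\alpha|$:

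| | Machine I | Machine II |
|---|---|---|
| $W$-pair limit, $\eta=0.15$ | 0.069 | 0.046 |
| $W$-pair limit, all decays, perfect detector | 0.027 | 0.018 |
| $W^+W^-Zh$, $f=0$ | 0.052 | **0.0013** |
| $W^+W^-Zh$, any $f$ | 0.16 | **0.0038** |
| $W^+W^-Zh$, any $f$ and any $L_{9L},L_{9R}$ | 0.36 | **0.0095** |

At 3 TeV the count for $f=0$ already improves on the $W$-pair limit at equal efficiency. Keeping the luminosity and background of machine I, it passes the ideal limit at 3.7 TeV. The bound for arbitrary $f$ does so at 5.4 TeV.

At 10 TeV the first two bounds are 14 and 4.7 times stronger than the ideal limit. They are also well below the value $0.010$ that follows from Eq. (6).

This conclusion depends only weakly on the experimental assumptions:

- Dividing the efficiency by three weakens these two bounds by a factor 1.35. For comparison, the one-loop electroweak correction to Eq. (9) is $-31\%$ [13].
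- Counting every $W^+W^-ZZ$ event as background, at its 3 TeV rate of 1.21 fb [13], weakens them by a factor 2.2.
- The $f=0$ bound would fall back to the ideal $W$-pair limit only for a background of about 80 fb. This exceeds the entire $W^+W^-$ cross-section at 10 TeV, which is 59 fb [13].

The neglected mass terms are controlled by $16M_h^2/s$, which is 3% at 3 TeV and 0.25% at 10 TeV.

We have treated Eq. (2) as local up to $\sqrt s$. The bound $|\hat\alpha|=0.0013$ corresponds to $C^{-1/4}=2.5$ TeV, so it probes only strongly coupled new physics. As a consistency check, the Appendix computes the crossed process $W^3h\to\phi^1\phi^2\phi^3$. At 10 TeV its cross-section is 0.3% of the unitarity limit for the first bound, and 3% for the second at $f=8/3$. We have not carried out a coupled-channel analysis.

For $L_{9L}$ and $L_{9R}$ we use $W^+W^-hhh$ at machine II. We have no computed SM rate for this process. At 3 TeV, adding a Higgs boson to $W^+W^-h$ lowers the rate by a factor 106, and at 10 TeV the $W^+W^-h$ rate is 0.21 fb [13]. Two such factors suggest $2\times10^{-5}$ fb, and we **assume** at most $10^{-4}$ fb.

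Eq. (18) then excludes $S>6.05$, or $(\ell_L^2+\ell_R^2)^{1/2}>7.3\times10^{-5}$. With both couplings varied,

$$|L_{9L}|<3.9\times10^{-4},\qquad |L_{9R}|<5.7\times10^{-4}.\tag{20}$$

The corresponding ideal $W$-pair limits are $5.9\times10^{-4}$ and $8.8\times10^{-4}$. The gain is a factor 1.5, or 4 at equal efficiency, and it does not pass the stricter threshold of Eq. (6).

Eq. (20) rests on an extrapolated background and on the absence of vertices with up to three Higgs bosons in these two operators. Higgs-independent coefficients also lead to unitarity violation at high multiplicity [8], which we have not examined. We therefore regard Eq. (20) as conditional.

## 6 Summary and Conclusions

The sensitivity of $W$-pair production is limited by the number of events that the anomalous amplitude would produce on its own. For $g_5^Z$ this number saturates with energy, whatever the polarization or the observables.

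The process $e^+e^-\to W^+W^-Zh$ avoids this limit. Its anomalous rate, Eq. (15), grows as $s^3$, has a nonzero minimum over all Higgs couplings, and adds to the SM rate without interference. Under the assumptions of Section 4.1, a 10 TeV collider with 10 ab$^{-1}$ can place the bounds

$$
\begin{aligned}
|\hat\alpha|&<1.3\times10^{-3}, & |g_5^Z|&<1.1\times10^{-5} && \text{(operator of Ref. [1])},\\
|\hat\alpha|&<3.8\times10^{-3}, & |g_5^Z|&<3.2\times10^{-5} && \text{(any Higgs couplings)}.
\end{aligned}\tag{21}
$$

These are about three orders of magnitude below Eq. (1), and about two below the optimal-observable projections at 500 GeV [2,3]. Part of this difference comes from the larger luminosity. The like-for-like comparison is with an ideal $W$-pair experiment at the same machine, which stops at $|g_5^Z|=1.5\times10^{-4}$. With this luminosity, the $W$-pair limit stays above $0.98\times10^{-4}$ at every energy and polarization.

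Polarized beams remain useful. The leading $\hat\alpha$ signal comes only from left-handed electrons, so a right-handed run provides a control sample. In $W^+W^-hhh$, the two helicities separate $\ell_L$ from $\ell_R$.

## Appendix: Analytic expressions for the phase-space averages

The volume of massless $n$-body phase space is

$$\Phi_n=\frac{(xv^2)^{n-2}}{8\pi\,(n-1)!\,(n-2)!}.$$

**Four bodies.** Let $y_1=(p_1+p_2)^2/s$, $y_2=(p_3+p_4)^2/s$ and $\Delta=(1+y_1-y_2)^2-4y_1$. The measure is proportional to $\Delta^{1/2}dy_1dy_2$, with isotropic decays of each pair.

Substitute $y_1=\xi\zeta$ and $y_2=(1-\xi)(1-\zeta)$. Then $\Delta=(\xi-\zeta)^2$, and the normalized measure is $6(\xi-\zeta)^2d\xi\,d\zeta$ on the unit square.

We have $|\vec p_1+\vec p_2|^2=s\Delta/4$, and the part of $\vec p_1-\vec p_2$ transverse to $\vec p_1+\vec p_2$ has mean square $2sy_1/3$. Hence

$$X\equiv\langle|\vec p_1\times\vec p_2|^2\rangle=\frac{s^2}{24}\langle y_1\Delta\rangle=\frac{s^2}{4}\int_0^1\!\!\int_0^1\xi\zeta(\xi-\zeta)^4\,d\xi\,d\zeta=\frac{s^2}{480}.$$

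Momentum conservation and permutation symmetry give

$$\langle(\vec p_1\times\vec p_2)\cdot(\vec p_1\times\vec p_3)\rangle=-\tfrac12X,\qquad \langle(\vec p_1\times\vec p_2)\cdot(\vec p_3\times\vec p_4)\rangle=0 .$$

With $d=p_2-p_1$, it follows that

$$\langle|\vec p_3\times\vec d\,|^2\rangle=\langle|\vec p_4\times\vec d\,|^2\rangle=3X,\qquad \langle(\vec p_3\times\vec d\,)\cdot(\vec p_4\times\vec d\,)\rangle=-X .$$

Therefore $\langle|(u\vec p_3-\vec p_4)\times\vec d\,|^2\rangle=(3u^2+2u+3)X$, as used in Eq. (15).

**$n$ bodies.** For $n\ge3$, the energy fraction $z=2E_i/\sqrt s$ has density proportional to $z(1-z)^{n-3}$. Thus $\langle E_i^2\rangle=3s/[2n(n+1)]$, which also holds for $n=2$. Momentum conservation gives $\langle\vec p_1\cdot\vec p_2\rangle=-\langle E_i^2\rangle/(n-1)$, so

$$\langle|J\cdot(p_1-p_2)|^2\rangle=\frac{2s}{3}\,\langle|\vec p_1-\vec p_2|^2\rangle=\frac{2s^2}{n^2-1}.$$

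Setting $n=k+2$ leads to Eq. (17).

**The crossed process.** Take a transverse $W^3$ with momentum $k_W$ and polarization $\varepsilon$. Eq. (13) gives the amplitude $C\,[k_W,\varepsilon,c,d]$ for $W^3h\to\phi^1\phi^2\phi^3$, where $c=P+up_3$. This is a pure $J=1$ wave. Its square, averaged over orientations, is

$$\frac{C^2s}{12}\Big[(c\cdot d)^2-c^2d^2+2|\vec c\times\vec d\,|^2\Big].$$

The variable $y=(p_1+p_2)^2/s$ has density $2(1-y)$. The three terms in the bracket average to $s^2$ times $(1+u)^2/24$, $(2+u)/6$ and $u^2/30$. Hence

$$\sigma(W^3h\to\phi^1\phi^2\phi^3)=\frac{C^2s^3\,(3u^2+10u+15)}{245760\,\pi^3}.$$

In Section 5 this is compared with the inelastic $J=1$ unitarity limit $12\pi/s$.

## References

[1] A. A. Likhoded, T. Han and G. Valencia, hep-ph/9511298.

[2] M. Diehl and O. Nachtmann, hep-ph/9603207; M. Diehl, O. Nachtmann and F. Nagel, hep-ph/0209229; *Physics at the CLIC Multi-TeV Linear Collider*, hep-ph/0412251.

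[3] M. Diehl, O. Nachtmann and F. Nagel, hep-ph/0306247, Table 1.

[4] *The International Linear Collider: A Global Project*, arXiv:1903.01629.

[5] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[6] C. Altomonte, M. Fabbrichesi, N. Koivunen, L. Marzola and D. Rizzo, arXiv:2611.18136.

[7] S. Dawson and G. Valencia, hep-ph/9308248; K. Cheung, S. Dawson, T. Han and G. Valencia, Phys. Rev. D **51**, 5 (1995); *Anomalous $g_5^Z$ coupling at $\gamma\gamma$ colliders*, hep-ph/9508257.

[8] S. Chang and M. A. Luty, arXiv:1902.05556; A. Falkowski and R. Rattazzi, arXiv:1902.05936.

[9] T. Han et al., arXiv:2108.05362; E. Celada et al., arXiv:2312.13082; D. Buttazzo, K. Chaudhary, R. Franceschini and A. Korajac, arXiv:2610.18703.

[10] I. Brivio et al., arXiv:1311.1823. This paper also identifies the dimension-eight counterpart of the $\hat\alpha$ operator.

[11] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B **282**, 253 (1987).

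[12] M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B **261**, 379 (1985).

[13] P. M. Bredt, W. Kilian, J. Reuter and P. Stienemeier, arXiv:2208.09438, Tables 1 and 2.
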